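\documentclass[11pt,leqno]{article}
\usepackage{a4wide}
\usepackage{times}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{enumerate}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}[thm]{Definition}
\newtheorem{hyp}{Hypothesis}
\newtheorem*{remark}{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}_5}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\Kur}{\mathcal{K}_{\mathrm{ur}}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Kc}{K^{\mathrm{cyc}}}
\newcommand{\Kcc}{K_\infty}
\newcommand{\X}{X(E/K_\infty)}
\newcommand{\Xt}{\widetilde{X}}
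\newcommand{\Ht}{\widetilde{H}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}

\title{Infinitely many completely faithful Selmer groups\\ over division towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K$ be a number field containing the $20$th roots of unity whose local degrees at $5$ are prime to $5$. We construct elliptic curves $E/K$, with infinitely many $j$-invariants, without complex multiplication and with good ordinary reduction above $5$, whose dual Selmer group over their own division field $K(E[5^\infty])$ is a torsion module that is completely faithful and not pseudonull. For $K=\QQ(\mu_{20})$ these modules are finitely generated over $\Lambda(H)$ and their ranks are unbounded. The proof rests on a criterion that excludes central torsion by a computation in $K^\times/K^{\times5}$, in any rank. We meet the criterion at points of the modular curve $X(5)$, using the geometry of its twelve cusps and Kai's theorem on linear patterns of primes.
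\end{abstract}

\section{Introduction}

In the Iwasawa theory of a $\ZZ_p$-extension a torsion Selmer module is described by its characteristic ideal, and a power of this ideal annihilates the module up to a finite error. Coates, Schneider and Sujatha \cite{CSS} found that over a noncommutative $p$-adic Lie group $G$ there is a second kind of torsion module. Modulo pseudonull modules, a torsion $\Lambda(G)$-module is the sum of a part that is governed by two-sided ideals and a \emph{completely faithful} part, no nonzero subquotient of which has a nonzero annihilator. They asked which kind arises in the basic example of the theory. This is the dual Selmer group $\X$ of an ordinary elliptic curve $E$ without complex multiplication over $\Kcc=K(E[p^\infty])$, which later became the subject of the $\GL_2$ main conjecture \cite{CFKSV}.

Ardakov \cite{A} proved that for groups of this type complete faithfulness amounts to the absence of torsion over the centre of $\Lambda(G)$. Completely faithful Selmer groups were first found over false Tate curve extensions by Hachimori and Venjakob \cite{HV}. For a group open in $\GL_2(\ZZ_p)$ they were obtained by Backhausz and Z\'abr\'adi \cite{BZ} from an algebraic functional equation; see \cite{Lim} for their behaviour under isogenies and in Hida families. The argument of \cite{BZ} needs the module to have rank $1$ over $\Lambda(H)$, where $H=\Gal(\Kcc/\Kc)$. By a theorem of Backhausz \cite{B} this does not happen over $K(E[p^\infty])$, so the tower in \cite{BZ} is cut out by a second curve. We know of no published example over the division tower of the curve itself. Our aim is to construct infinitely many, over every field satisfying the following condition.

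\begin{hyp}\label{hypK}
The number field $K$ contains $\mu_5$, and $[K_v:\QQ_5]$ is prime to $5$ for all $v\mid5$. The primes above $5$ are divided into two sets $\Sigma$ and $\Sigma'$ with
$$\sum_{v\in\Sigma}[K_v:\QQ_5]=\sum_{v\in\Sigma'}[K_v:\QQ_5]\ .$$
\end{hyp}

For instance $K=k(\mu_{20})$ qualifies whenever the local degrees of $k$ at $5$ are prime to $5$, since $5$ splits in $\QQ(i)$.

\begin{thm}\label{main}
Assume Hypothesis \ref{hypK} and let $T_0$ be a finite set of primes of $K$ not dividing $5$. There is an elliptic curve $E/K$, with good ordinary reduction above $5$ and multiplicative reduction at the primes in $T_0$, that has the following properties. Put $\Kcc=K(E[5^\infty])$.
\begin{enumerate}[$(i)$]
\item The group $G=\Gal(\Kcc/K)$ is the whole kernel of $\GL_2(\ZZ_5)\to\GL_2(\FF)$.
\item The module $\X$ is nonzero and $\Lambda(G)$-torsion. It has no nonzero pseudonull submodule and no torsion over the centre of $\Lambda(G)$. Its image $q(\X)$ in the quotient category by the pseudonull modules is completely faithful.
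\item If $L_n$ is the field of definition of all cyclic subgroups of $E$ of order $5^n$, then the $5$-Selmer group of $E$ over $L_n$ has dimension $O([L_n:K]^{2/3})$. The same bound holds for the rank of $E(L_n)$.
\end{enumerate}
\end{thm}

As $T_0$ is arbitrary, infinitely many $j$-invariants occur. Nothing is assumed about class groups, $\mu$-invariants or Mordell--Weil ranks over $K$.

Let us describe the proof. One has to exclude torsion at every character of the centre. It is not enough for this to know the $H$-coinvariants of $\X$, because for $H$ open in $\SL_2(\ZZ_p)$ a module of positive $\Lambda(H)$-rank can have finite coinvariants \cite{BH}. In section \ref{criterion} we therefore reduce modulo the maximal ideal of the centre, which treats all characters at once. We give $\FF[[H]]$ a valuation in which one generator has much smaller value than the other two. The problem then becomes one about a single class $\xi\in K^\times/K^{\times5}$, cut out by the $25$-torsion of $E$.

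In section \ref{unit} we identify $\xi$ with a modular unit on $X(5)\cong\mathbb{P}^1$ and prove a nondegeneracy property of its tame symbols. This uses the fact that the cusps form an icosahedron. In section \ref{construction} we choose the point of $X(5)$. The bad primes of $E$ are the prime factors of twelve linear forms. We prescribe some of them, and Kai's theorem \cite{Kai} lets us take the twelve remaining factors to be prime. The residue symbols among these last primes cannot be controlled, so the prescribed primes are chosen to make the outcome independent of those symbols. In section \ref{examples} we show that over abelian fields such as $\QQ(\mu_{20})$ our modules are finitely generated over $\Lambda(H)$, of unbounded rank.

Several ingredients are borrowed. Selmer complexes are taken from \cite{Ne,FK}. Shrinking the Selmer group attached to a character of order $p$ by auxiliary primes is a technique of Mazur and Rubin \cite{MR}. Descent was combined with linear patterns of primes by Harpaz, Skorobogatov and Wittenberg \cite{HSW}, and for ranks of elliptic curves by Koymans and Pagano \cite{KP} and Zywina \cite{Zy}.

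We do not decide whether complete faithfulness holds for every curve. The construction needs $X(p)$ to be a rational curve with rational cusps, so it says nothing for $p\geq7$ or over $\QQ$.

\subsection{Notation}\label{not}

Hypothesis \ref{hypK} is in force throughout. We fix a primitive fifth root of unity $\zeta$ and use it to identify
$$\KK:=K^\times/K^{\times5}=H^1(K,\FF)\ ,\qquad \KK_v:=K_v^\times/K_v^{\times5}=H^1(K_v,\FF)\ .$$
These groups are written multiplicatively, and $c_v$ is the image of $c\in\KK$ in $\KK_v$. The Hilbert symbol $(\ ,\ )_v$ is a nondegenerate alternating form on $\KK_v$ with values in $\FF$. It is given by the cup product, and the reciprocity law says that $\sum_v(c,c')_v=0$ for $c,c'\in\KK$.

We call a class a \emph{unit at $v$} if $\ord_v(c)=0$ in $\FF$. For $v\nmid5$ the space $\KK_v$ has dimension $2$, so each line in it is its own orthogonal complement. The units form such a line, and the power residue symbol $[c/v]$ identifies it with $\FF$.

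Let $\Kur\subset\KK$ be the finite group of classes $c$ such that $K(c^{1/5})/K$ is unramified everywhere. Put $\EE=\ZZ[\zeta,1/5]^\times\otimes\FF$.

\begin{lem}\label{cheb}
\begin{enumerate}[$(i)$]
\item The natural map $\EE\to\KK/\Kur$ is injective.
\item If $B\supseteq\Kur$ is a finite subgroup of $\KK$, then each homomorphism $B/\Kur\to\FF$ equals $[\,\cdot\,/w]$ for infinitely many principal primes $w$.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose that $e\in\EE$ maps into $\Kur$. The local degrees of $K$ at $5$ are prime to $5$, so $\QQ(\zeta,e^{1/5})/\QQ(\zeta)$ is unramified at $5$, and hence everywhere. As $\QQ(\zeta)$ has class number $1$, we get $e=1$. Part $(ii)$ follows from Chebotarev's theorem, since $K(B^{1/5})$ meets the Hilbert class field of $K$ in $K(\Kur^{1/5})$.
\end{proof}

For a compact $5$-adic Lie group $\mathcal{G}$ we write $\Lambda(\mathcal{G})=\ZZ_5[[\mathcal{G}]]$ and $\Omega(\mathcal{G})=\FF[[\mathcal{G}]]$. From now on
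$$G=\Ker\big(\GL_2(\ZZ_5)\to\GL_2(\FF)\big)=H\times Z\ ,$$
where $H=G\cap\SL_2(\ZZ_5)$ and $Z\cong\ZZ_5$ consists of the scalars. The rings $\Lambda(G)$ and $\Omega(H)$ are Auslander regular local Noetherian domains, and the centre of $\Lambda(G)$ is $\Lambda(Z)$. A module of projective dimension at most $1$ over $\Lambda(G)$ has no nonzero pseudonull submodule \cite{V}. We regard $\Omega(H)$ as the quotient of $\Lambda(G)$ by the maximal ideal of $\Lambda(Z)$. Finally, $\X$ is the Pontryagin dual of the $5^\infty$-Selmer group of $E$ over $\Kcc$.

\subsection{Three known results}

The first is Ardakov's theorem, stated for our group $G$.

\begin{thm}[\cite{A}]\label{ardakov}
Let $M$ be a finitely generated torsion $\Lambda(G)$-module with no nonzero pseudonull submodule. Then $q(M)$ is completely faithful if and only if $M$ is torsion free over $\Lambda(Z)$.
\end{thm}

The second is Poitou--Tate duality \cite[Ch.\ VIII]{NSW}. Let $S$ be a finite set of primes containing those above $5$, and let $G_S$ be the Galois group of the maximal extension of $K$ unramified outside $S$. Then $\KK_S:=H^1(G_S,\FF)$ is the group of classes that are units outside $S$. For a family $\LL$ of subspaces $\LL_v\subseteq\KK_v$ $(v\in S)$ put
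$$\Sel(\LL)=\{c\in\KK_S\mid c_v\in\LL_v\text{ for all }v\in S\}\ ,$$
and let $\LL^\perp$ be the family of orthogonal complements.

\begin{thm}\label{PT}
\begin{enumerate}[$(i)$]
\item $\dim\Sel(\LL)-\dim\Sel(\LL^\perp)=\sum_{v\in S}(\dim\LL_v-1)-[K:\QQ]/2$.
\item The cokernel of $\KK_S\to\bigoplus_{v\in S}\KK_v/\LL_v$ is dual to $\Sel(\LL^\perp)$.
\item Let $w\notin S$, and suppose that all elements of $\Sel(\LL^\perp)$ are trivial at $w$. Then there is a class $c\in\KK_{S\cup\{w\}}$ with $\ord_w(c)=1$ and $c_v\in\LL_v$ for all $v\in S$.
\end{enumerate}
\end{thm}

The third is the qualitative form of Kai's extension of the Green--Tao--Ziegler theorem to number fields.

\begin{thm}[\cite{Kai}]\label{kai}
Let $f_1,\dots,f_t\in\OO_K[x,y]$ have degree one and pairwise non-proportional linear parts. Assume that no prime of $K$ divides all the values of $f_1\cdots f_t$ on $\OO_K^2$. Then the set of points of $\OO_K^2$ at which every $f_i$ generates a nonzero prime ideal is not contained in a finite union of lines.
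\end{thm}

We shall use the following local conditions.

\begin{df}\label{conditions}
Suppose that a nontrivial class $\xi_v\in\KK_v$ is given for each $v\in S$. Put
$$\LL_v=\begin{cases}\xi_v^\perp&\text{if }v\in\Sigma'\\ \langle\xi_v\rangle&\text{otherwise,}\end{cases}\qquad\qquad
\LL'_v=\begin{cases}\xi_v^\perp&\text{if }v\in\Sigma\\ \langle\xi_v\rangle&\text{otherwise.}\end{cases}$$
\end{df}

We have $\LL'=\LL^\perp$. Since $\dim\KK_v=[K_v:\QQ_5]+2$ for $v\mid5$, Theorem \ref{PT}$(i)$ and Hypothesis \ref{hypK} give
\begin{equation}\label{balanced}
\dim\Sel(\LL)=\dim\Sel(\LL')\ .
\end{equation}

\section{A criterion for the absence of central torsion}\label{criterion}

In this section $E/K$ is an elliptic curve with $E[5]\subseteq E(K)$, and $e_1,e_2$ is a basis of $E[5]$. We lift it to a basis of the Tate module $T_5(E)$. Then $\Gal(\Kcc/K)$ is a subgroup of $G$, and the character
\begin{equation}\label{xi}
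\xi\colon G\to\FF\ ,\qquad\begin{pmatrix}a&b\\c&d\end{pmatrix}\mapsto\frac{a-d}{5}\bmod5
\end{equation}
defines a class $\xi\in\KK$ that does not depend on the lift. Note that $\xi$ is trivial on $Z$. Let $T$ be the set of bad primes of $E$ not dividing $5$, and put $S=T\cup\Sigma\cup\Sigma'$. The reduction at the primes in $T$ is multiplicative, because $E[5]$ is rational.

\begin{hyp}\label{hypE}
\begin{enumerate}[$(a)$]
\item The curve $E$ has good ordinary reduction above $5$. The kernel of reduction in $E[5]$ is spanned by $e_2$ if $v\in\Sigma$, and by $e_1$ if $v\in\Sigma'$.
\item We have $\Gal(\Kcc/K)=G$, and $T$ is not empty.
\item The class $\xi_v$ is nontrivial for every $v\in S$.
\item With the conditions of Definition \ref{conditions} we have $\Sel(\LL)=\Sel(\LL')=\langle\xi\rangle$.
\end{enumerate}
\end{hyp}

\begin{thm}\label{crit}
Under Hypothesis \ref{hypE} the curve $E$ has properties $(ii)$ and $(iii)$ of Theorem \ref{main}.
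\end{thm}

We first present the Selmer group by a square matrix. For $v\mid5$ let $T_v^-$ be the Tate module of the reduction of $E$ at $v$. If $M$ is a discrete $\Lambda(G)$-module, let $\Ht^i(M)$ be the cohomology of the Selmer complex
\begin{equation}\label{cone}
\mathrm{Cone}\Big(C^\bullet(G_S,T_5(E)\otimes M)\to\bigoplus_{v\mid5}C^\bullet(K_v,T_v^-\otimes M)\Big)[-1]\ .
\end{equation}
If $5M=0$, then by Hypothesis \ref{hypE}$(a)$ this complex is the direct sum of
\begin{equation}\label{halfcone}
\mathrm{Cone}\Big(C^\bullet(G_S,M)\to\bigoplus_{v\in\Sigma}C^\bullet(K_v,M)\Big)[-1]
\end{equation}
and the same complex with $\Sigma'$ in place of $\Sigma$.

\begin{lem}\label{matrix}
There is an integer $r\geq2|T|$ and an $r\times r$ matrix $A$, with entries in the maximal ideal of $\Lambda(G)$, such that $\Ht^1(M)=\Ker(A\colon M^r\to M^r)$ functorially in $M$. The module $\X$ embeds into $\Xt:=\Lambda(G)^r/\Lambda(G)^rA$ with pseudonull cokernel.
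\end{lem}
\begin{proof}
The complex \eqref{cone} formed with the compact module $\Lambda(G)$ is perfect, and its derived tensor product with $M$ is the complex for $M$ \cite[1.6.5]{FK}. As $\Lambda(G)$ is local, we may represent it by a minimal complex of free modules. Its term of degree $i$ has rank $\dim\Ht^i(\FF)$.

Consider \eqref{halfcone} for $M=\FF$. Its $H^0$ vanishes since $\Sigma\neq\emptyset$. The group $H^2(G_S,\FF)$ maps onto the families in $\bigoplus_{v\in S}H^2(K_v,\FF)=\FF^S$ with sum zero. Since $\Sigma'\neq\emptyset$, it follows that $H^3$ vanishes and that $H^2$ has dimension at least $|T|$. The Euler characteristic is
$$-[K:\QQ]/2+\sum_{v\in\Sigma}[K_v:\QQ_5]=0\ .$$
The same holds for $\Sigma'$. So the minimal complex has two terms of the same rank $r\geq2|T|$, in degrees $1$ and $2$. We let $A$ be its differential.

Now take for $M$ the Pontryagin dual of $\Lambda(G)$, so that $\Ht^1(M)$ is dual to $\Xt$. By Shapiro's lemma the terms of \eqref{cone} compute cohomology over $\Kcc$. At a prime in $T$ the absolute Galois group of the localisation of $\Kcc$ has order prime to $5$, by the theory of the Tate curve, so the Selmer condition there is empty. At a prime above $5$ the Selmer condition is the vanishing of the image in the cohomology of $T_v^-\otimes\QQ_5/\ZZ_5$ \cite[\S4]{CG}. We obtain an exact sequence
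$$\bigoplus_{v\mid5}H^0(K_v,T_v^-\otimes M)\to\Ht^1(M)\to\Sel_{5^\infty}(E/\Kcc)\to0\ .$$
The dual of a summand on the left is induced from a module of rank one over $\ZZ_5$ for a decomposition group at $v$. This group has dimension at least $2$, because it has both a ramified and an unramified $\ZZ_5$-quotient. So the induced module is pseudonull.
\end{proof}

For $1\leq k\leq5$ put $M_k=\FF[Y]/(Y^k)$, and let $g\in G$ act on it as multiplication by $(1+Y)^{\xi(g)}$.

\begin{lem}\label{nolift}
The reduction map $\Ht^1(M_3)\to\Ht^1(M_1)$ is zero.
\end{lem}
\begin{proof}
By symmetry it suffices to treat \eqref{halfcone}. In this proof we write classes additively. A cocycle of degree one consists of a cocycle $x\colon G_S\to M_3$ and of elements $m_v\in M_3$ $(v\in\Sigma)$ such that $x(g)=(g-1)m_v$ on the decomposition group at $v$.

If a homomorphism $c\colon G_S\to\FF$ lifts to a cocycle with values in $M_2$, then $\xi\cup c=0$. Hence $c_v\in\xi_v^\perp$ for all $v\in S$, and for $v\in T$ this means $c_v\in\langle\xi_v\rangle$. If in addition $c_v\in\langle\xi_v\rangle$ for all $v\in\Sigma$, then $c$ lies in $\Sel(\LL)=\langle\xi\rangle$.

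We apply this twice. The homomorphism $x\bmod Y$ vanishes at the primes in $\Sigma$. It is therefore a multiple of $\xi$, and it is zero by Hypothesis \ref{hypE}$(c)$. So $x=Yx'$ for a cocycle $x'$ with values in $M_2$. Put $c'=x'\bmod Y$ and $\bar m_v=m_v\bmod Y$. Then $c'_v=\bar m_v\xi_v$ for $v\in\Sigma$, so $c'=t\xi$ for some $t\in\FF$. Using Hypothesis \ref{hypE}$(c)$ again we find $\bar m_v=t$ for all $v\in\Sigma$. Thus the reduction $(0,(\bar m_v)_v)$ of our cocycle comes from $H^0(G_S,\FF)$, and is a coboundary.
\end{proof}

The next lemma passes from the finite module $M_3$ to the whole of $\Omega(H)$.

\begin{lem}\label{weights}
Let $\bar A$ be an $r\times r$ matrix over $\Omega(H)$ whose kernel on $M_3^r$ is contained in $YM_3^r$. Then $\bar A$ is invertible over the skew field of fractions of $\Omega(H)$.
\end{lem}
\begin{proof}
Choose a diagonal matrix $y\in H$ with $\xi(y)=1$, and put
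$$u_+=\begin{pmatrix}1&5\\0&1\end{pmatrix}\ ,\qquad u_-=\begin{pmatrix}1&0\\5&1\end{pmatrix}\ .$$
The logarithms of $y,u_+,u_-$ form a basis of the Lie lattice $5\,\mathfrak{sl}_2(\ZZ_5)$ of $H$. Give them the values $s=7/25$, $s'=3/5$, $s'=3/5$, and give the scalar $5$ the value $1$. We have
$$[\log y,\log u_\pm]\in5\ZZ_5\log u_\pm\ ,\qquad[\log u_+,\log u_-]\in5\ZZ_5\log y\ .$$
Since $1+s'>s+s'$ and $1+s>2s'$, this defines a valuation of Lie algebras whose graded Lie algebra is abelian. Moreover $s$ and $s'$ lie between $1/4$ and $5/4$. By Lazard's theory \cite[III.2.3, IV.3.2]{La} we obtain a $5$-valuation on $H$ with ordered basis $y,u_+,u_-$. Hence there is a ring valuation $\nu$ on $\Omega(H)$ with
$$\nu\Big(\sum\lambda_{abc}Y^aU_+^bU_-^c\Big)=\min\{as+(b+c)s'\mid\lambda_{abc}\neq0\}\ ,$$
where $Y=y-1$ and $U_\pm=u_\pm-1$. The value of a vector or a matrix is defined as the minimum over its entries.

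Write $\bar A=B+N$, where $B$ has entries in $\FF[[Y]]$ and every monomial in $N$ involves $U_+$ or $U_-$. Then $\nu(N)\geq s'>2s$. The elements $U_\pm$ kill $M_3$, so $\bar A$ acts on $M_3^r$ as $B$ does. By assumption, every elementary divisor of $B$ therefore divides $Y^2$. So there is a matrix $B'$ over $\FF[[Y]]$ with $B'B=Y^2$. For a nonzero column vector $x\in\Omega(H)^r$ we get
$$B'\bar Ax=Y^2x+B'Nx\ ,\qquad\nu(Y^2x)=2s+\nu(x)<\nu(B'Nx)\ .$$
Hence $\bar Ax\neq0$. An injective square matrix over a Noetherian domain is invertible over the skew field of fractions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
Let $\bar A$ be the image of $A$ over $\Omega(H)$. By Lemmas \ref{matrix} and \ref{nolift} it satisfies the assumption of Lemma \ref{weights}. So right multiplication by $\bar A$ is injective on $\Omega(H)^r$.

Let $f$ be a prime element of $\Lambda(Z)$. The normalisation $\OO$ of $\Lambda(Z)/(f)$ is a complete discrete valuation ring with finite residue field $k$. Right multiplication by $A$ is injective on $k[[H]]^r$. It is therefore injective on $\OO[[H]]^r$, and so on the submodule $(\Lambda(G)/f\Lambda(G))^r$. Since $\bigcap_nf^n\Lambda(G)=0$, it is also injective on $\Lambda(G)^r$. Thus we have a resolution
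\begin{equation}\label{resolution}
0\to\Lambda(G)^r\overset{A}{\longrightarrow}\Lambda(G)^r\to\Xt\to0\ ,
\end{equation}
and the snake lemma shows that $\Xt$ has no $f$-torsion.

So $\Xt$ is torsion over $\Lambda(G)$ and torsion free over $\Lambda(Z)$. By \eqref{resolution} it has no nonzero pseudonull submodule, and it is nonzero because $r>0$. By Lemma \ref{matrix} all these properties pass to $\X$. Theorem \ref{ardakov} now gives $(ii)$.

For $(iii)$ note that $L_n$ is the subfield of $\Kcc$ fixed by $Z$ and by the congruence subgroup $H_n\subseteq H$ of level $5^n$. Hence $[L_n:K]=5^{3(n-1)}$. The group $\Ht^1(\FF[H/H_n])$ is dual to the $H_n$-coinvariants of $\Omega(H)^r/\Omega(H)^r\bar A$. This is a torsion $\Omega(H)$-module, so its coinvariants have dimension $O(5^{2n})$ \cite{H}.

At a prime above $v\mid5$, a class in the $5$-Selmer group of $E$ over $L_n$ has unramified image in the cohomology of $T_v^-/5$. The vanishing of this image is thus at most one linear condition for each such prime. The classes that satisfy all these conditions come from $\Ht^1(\FF[H/H_n])$. Finally, $L_n$ has $O(5^{2n})$ primes above $5$, because the inertia groups have infinite image in $G/Z$.
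\end{proof}

\section{A modular unit on $X(5)$}\label{unit}

Let $Y(5)$ be the moduli scheme over $\ZZ[\zeta,1/5]$ of elliptic curves with a basis $e_1,e_2$ of the $5$-torsion whose Weil pairing is $\zeta$. We recall the classical description of its compactification $X(5)$ \cite{Kl,KM}. It is a projective line with coordinate $z=x/y$. Its cusps are the twelve disjoint sections
$$z=0\ ,\quad\infty\ ,\quad\zeta^k(\zeta+\zeta^4)\ ,\quad\zeta^k(\zeta^2+\zeta^3)\qquad(k\bmod5)\ .$$
On the Riemann sphere they are the vertices of a regular icosahedron, and $\mathrm{PSL}_2(\FF)$ acts as its rotation group.

The cusps correspond equivariantly to the nonzero vectors in $\FF^2$ up to sign. Write $\pm\mathbf{v}_i=\pm(s_i,t_i)$ for the vectors of the cusp $i$. The Tate curve at $i$ has its subgroup $\mu_5$ spanned by $s_ie_1+t_ie_2$. Modulo $25$, the monodromy around $i$ is $1+5\gamma N_i$, where
$$N_i(\mathbf{w})=\det(\mathbf{v}_i,\mathbf{w})\mathbf{v}_i$$
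and $\gamma\in\FF^\times$ does not depend on $i$.

For a finite cusp $z_i$ put $\psi_i=x-z_iy$ and $P_i=(z_i,1)$. For the cusp $\infty$ put $\psi_i=y$ and $P_i=(1,0)$. If $i\neq j$ then $\psi_j(P_i)$ is a unit of $\ZZ[\zeta,1/5]$. Let $I$ be the set of the eight cusps with $s_it_i\neq0$, and let $J$ be the set of the other four. For $a\in\FF^I$ we write
$$\psi^a=\prod_{j\in I}\psi_j^{a_j}\ ,\qquad\deg a=\sum_{j\in I}a_j\ ,$$
where products are taken modulo fifth powers. The character \eqref{xi}, applied to the universal curve, is a class $\xi\in H^1(Y(5),\FF)$.

\begin{lem}\label{shape}
We have $\xi=\kappa\psi^n$ with $\kappa\in\EE$, where $n\in\FF^I$ is a nonzero multiple of $(s_it_i)_{i\in I}$. In particular $\deg n=0$ and all the $n_i$ are nonzero. For $i\in J$ the value $\xi(P_i)\in\EE$ generates $\langle\zeta\rangle$.
\end{lem}
\begin{proof}
The coordinate ring of $Y(5)$ is factorial, so by Kummer theory $\xi$ is the class of a unit. Its order at the cusp $i$ is, up to a fixed factor, its value on the monodromy. The diagonal entries of $N_i$ are $-s_it_i$ and $s_it_i$, which gives the formula for $n$.

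For $i\in J$ the vector $\mathbf{v}_i$ lies on a coordinate axis. In a suitable lift of the basis $e_1,e_2$, the Galois representation of the Tate curve at $i$ is then triangular. Its diagonal entries are $1$ and the cyclotomic character $\chi$. So $\xi$ restricts to $\pm(\chi-1)/5$, and this character cuts out $\QQ(\mu_{25})/\QQ(\mu_5)$.
\end{proof}

For $a\in\FF^I$ and $i\in I$ the form $\psi_i$ does not occur in $\psi^a\xi^{-a_i/n_i}$. So we can define
$$\varepsilon_i(a)=\big(\psi^a\xi^{-a_i/n_i}\big)(P_i)\in\EE\ .$$
This is linear in $a$. If $\deg a=0$, it is a power of the tame symbol of $\psi^a$ and $\xi$ at the cusp $i$.

\begin{pro}\label{icosa}
Suppose that $\deg a=0$ and that $\varepsilon_i(a)$ is the same for all $i\in I$. Then $a$ is a multiple of $n$.
\end{pro}
\begin{proof}
Write $i^*$ for the vertex opposite to $i$. Put $D_{ij}=0$ if $j\in\{i,i^*\}$, put $D_{ij}=1$ if $i$ and $j$ are adjacent, and put $D_{ij}=-1$ otherwise. The group $\mathrm{PSL}_2(\FF)$ has three orbits on ordered pairs of distinct cusps. They have sizes $12$, $60$, $60$ and are given by $\det(\mathbf{v}_i,\mathbf{v}_j)=0,\pm1,\pm2$. Hence $\mathbf{v}_{i^*}=\pm2\mathbf{v}_i$, and
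$$D_{ij}=\pm\det(\mathbf{v}_i,\mathbf{v}_j)^2\quad\text{in }\FF$$
with a fixed sign. In particular $n_{i^*}=-n_i$, and both $I$ and $J$ are stable under $i\mapsto i^*$.

The opposite pairs in $I$ are represented by the vectors $(1,t)$ with $t\in\FF^\times$. So if $b\in\FF^I$ satisfies $b_{j^*}=-b_j$, then for every cusp $i$
\begin{equation}\label{quadratic}
\sum_{j\in I}D_{ij}b_j=\pm2\,Q_b(\mathbf{v}_i)\ ,\qquad\text{where }Q_b(w_1,w_2)=\sum_{t\in\FF^\times}b_{(1,t)}(w_2-tw_1)^2\ .
\end{equation}
The form $Q_b$ is zero if and only if $\sum_tb_{(1,t)}t^k=0$ for $k=0,1,2$. This happens exactly when $b_{(1,t)}$ is proportional to $t$, that is, when $b$ is a multiple of $n$.

We now take norms to $\QQ(\sqrt5)$. Let $\phi=(1+\sqrt5)/2$, and let $\rho_i\in\QQ(\sqrt5)$ be the squared Hermitian length of $P_i$. If $\theta$ is the angle between two distinct vertices $i$ and $j$, the formula for chordal distance reads
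$$|\psi_j(P_i)|^2=\rho_i\rho_j\,\frac{1-\cos\theta}{2}\ .$$
The last factor is $1$ if $j=i^*$. Otherwise $\cos\theta=D_{ij}/\sqrt5$, and the factor is $\phi^{-D_{ij}}/\sqrt5$. Extend vectors in $\FF^I$ by zero to $J$. For any cusp $i$ and any $b\in\FF^I$ with $b_i=0$ and $\deg b=0$ we obtain
\begin{equation}\label{norm}
|\psi^b(P_i)|^2=\Big(\prod_j\rho_j^{b_j}\Big)\,\phi^{-\sum_jD_{ij}b_j}\,\big(\sqrt5\big)^{b_{i^*}}
\end{equation}
modulo fifth powers.

Take first $i\in J$ and $b=n$. By Lemma \ref{shape} and \eqref{quadratic} we find that $|\kappa|^2\prod_j\rho_j^{n_j}=1$. Then take $i\in I$ and $b=a-(a_i/n_i)n$. Formula \eqref{norm} becomes
$$|\varepsilon_i(a)|^2=\Big(\prod_j\rho_j^{a_j}\Big)\,\phi^{-\sum_jD_{ij}a_j}\,\big(\sqrt5\big)^{a_i+a_{i^*}}\ .$$
The numbers $\phi$ and $\sqrt5$ are independent modulo fifth powers. So neither $a_i+a_{i^*}$ nor $\sum_jD_{ij}a_j$ depends on $i\in I$.

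Since $0=\deg a=4(a_i+a_{i^*})$, we have $a_{i^*}=-a_i$, and \eqref{quadratic} applies to $a$. Thus $Q_a(\mathbf{v}_i)$ does not depend on $i\in I$. As $Q_a(2\mathbf{v})=-Q_a(\mathbf{v})$, this common value is zero. A binary quadratic form that vanishes on four lines is zero, so $a$ is a multiple of $n$.
\end{proof}

\section{The construction of the curves}\label{construction}

In view of Theorem \ref{crit}, Theorem \ref{main} is a consequence of the following result.

\begin{thm}\label{exist}
Let $T_0$ be a finite set of primes of $K$ not dividing $5$. There is a point $(E,e_1,e_2)\in Y(5)(K)$ that satisfies Hypothesis \ref{hypE} and has $T_0\subseteq T$.
\end{thm}

We first prescribe the point locally. The curve $X_0(11)$ has good ordinary reduction at $5$, and its $5$-torsion is $\ZZ/5\oplus\mu_5$. So for each $v\mid5$ there is a point of $Y(5)(K_v)$ satisfying Hypothesis \ref{hypE}$(a)$ at $v$. We fix one and represent it by $(x_v,y_v)\in\OO_v^2$. On the inertia group its character $\xi_v$ equals $\pm(\chi-1)/5$. This is nontrivial because $[K_v:\QQ_5]$ is prime to $5$.

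To \emph{attach} a prime $v\nmid5$ to a cusp $i$ means to choose $(x_v,y_v)\in\OO_v^2$ such that
$$(x_v,y_v)\equiv\lambda_vP_i\pmod v\ ,\qquad\ord_v\psi_i(x_v,y_v)=1$$
for some $\lambda_v\in\OO_v^\times$. The forms $\psi_j$ with $j\neq i$ then take unit values at this point. Put $\xi_v=\xi(x_v,y_v)\in\KK_v$. There are two cases.
\begin{itemize}
\item If $i\in I$, then $\xi_v$ is not a unit. For a given $\lambda_v$ we can make $\psi_i(x_v,y_v)$ any uniformiser, so we can make $\langle\xi_v\rangle$ any line in $\KK_v$ other than the line of units.
\item If $i\in J$, then $\langle\xi_v\rangle$ is generated by $\zeta$, by Lemma \ref{shape}. We attach to such a cusp only primes with $[\zeta/v]\neq0$.
\end{itemize}

A \emph{datum} consists of the points chosen above $5$ together with finitely many attached primes. Let $S$ be the set of all its primes. Every $\xi_v$ $(v\in S)$ is nontrivial, so Definition \ref{conditions} applies. We also put
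$$\UU=\{c\in\KK_S\mid c_v\in\xi_v^\perp\text{ for all }v\in S\}\ ,\qquad\mm_i=\prod_{v\in S}v^{\ord_v\psi_i(x_v,y_v)}\ .$$
The group $\UU$ contains $\Sel(\LL)$ and $\Sel(\LL')$.

\begin{lem}\label{datum}
There is a datum with the following properties.
\begin{enumerate}[$(i)$]
\item The set $S$ contains $T_0$ and the primes above $11$.
\item $\UU\cap\EE\Kur=1$.
\item The twelve ideals $\mm_i$ are principal.
\item For $i\in J$ we have $\sum_{v\in S}(\zeta,\psi_i(x_v,y_v))_v\neq0$.
\item $\Sel(\LL)=\Sel(\LL')=1$.
\end{enumerate}
\end{lem}
\begin{proof}
Attach the primes named in $(i)$ to a cusp in $I$. Attach further primes to that cusp, until every nontrivial element of the finite group $\EE\Kur$ is nontrivial at one of them. An element of $\UU\cap\EE\Kur$ is a unit at each of these primes and lies in $\langle\xi_v\rangle$, so it is trivial there. This gives $(ii)$, for the present datum and for every larger one.

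For each $i\in I$ attach one more prime to $i$, in the inverse of the ideal class of $\mm_i$. For $i\in J$ note that $K(\mu_{25})$ is linearly disjoint from the Hilbert class field, by Lemma \ref{cheb}$(i)$. So the ideal class of a prime $v$ and the symbol $[\zeta/v]$ can be prescribed independently. Every element of $\FF$ is a sum of two nonzero elements. Hence we can attach two primes to $i$ in such a way that $(iii)$ and $(iv)$ hold for $i$. Properties $(i)$--$(iv)$ are preserved if we later attach principal primes to cusps in $I$.

Suppose that $(v)$ fails. By \eqref{balanced} there are nontrivial classes $c\in\Sel(\LL)$ and $c'\in\Sel(\LL')$. By $(ii)$ neither lies in $\Kur$. By Lemma \ref{cheb}$(ii)$ there is a principal prime $w\notin S$ with $[c/w]\neq0$ and $[c'/w]\neq0$. Attach it to a cusp in $I$, and let $d$ lie in the new group $\Sel(\LL)$. The reciprocity law for $d$ and $c'$ reduces to $(d,c')_w=0$, so $d$ is a unit at $w$. Therefore $d$ lies in the old group $\Sel(\LL)$ and is trivial at $w$. The dimension has thus dropped, and after finitely many steps we reach $(v)$.
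\end{proof}

We fix such a datum. From now on $S$, $\LL$, $\LL'$ and $\UU$ refer to it. By $(v)$ and Theorem \ref{PT}$(ii)$, the maps from $\KK_S$ to $\bigoplus_{v\in S}\KK_v/\LL_v$ and to $\bigoplus_{v\in S}\KK_v/\LL'_v$ are bijective. So for each $a\in\FF^I$ there are unique classes $u_a,u'_a\in\KK_S$ with
\begin{equation}\label{ua}
u_a\,\psi^a(x_v,y_v)\in\LL_v\ ,\qquad u'_a\,\psi^a(x_v,y_v)\in\LL'_v\qquad(v\in S)\ .
\end{equation}
They depend linearly on $a$. Moreover $u_a/u'_a\in\UU$ and $u_n=u'_n=\kappa$.

If a prime $w\notin S$ is attached to a cusp $i\in I$, we define a linear form on $\FF^I$ by
$$f_w(a)=\deg(a)\,[\lambda_w/w]+[u_a\varepsilon_i(a)/w]\ .$$
This is the residue symbol at $w$ of the unit $u_a\cdot(\psi^a\xi^{-a_i/n_i})(x_w,y_w)$. Consequently
\begin{equation}\label{fw}
f_w(a)=0\quad\Longleftrightarrow\quad u_a\,\psi^a(x_w,y_w)\in\langle\xi_w\rangle\ .
\end{equation}
In particular $f_w(n)=0$.

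\begin{lem}\label{seven}
There is a set $W$ of seven principal primes outside $S$, attached to cusps in $I$, and there are classes $c^{(w)}\in\KK_{S\cup\{w\}}$ $(w\in W)$, with the following properties.
\begin{enumerate}[$(i)$]
\item Every element of $\UU$ is trivial at every prime in $W$.
\item We have $\ord_w(c^{(w)})=1$. The class $c^{(w)}$ lies in $\langle\xi_v\rangle$ at each $v\in S\cup\{w\}$, and it is trivial at the other primes in $W$.
\item The forms $f_w$ $(w\in W)$ are a basis of the dual of $\FF^I/\langle n\rangle$.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose that we have a set $W'$ of fewer than seven primes satisfying $(i)$ and $(ii)$, with linearly independent forms. Choose $a\notin\langle n\rangle$ on which all these forms vanish. Let $B$ be the group generated by $\UU$, $\Kur$ and the classes $c^{(w')}$ for $w'\in W'$. We look for a new principal prime $w$ at which $B$ is trivial, for a cusp $i\in I$, and for a unit $\lambda_w$, such that $f_w(a)\neq0$.

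If $\deg a\neq0$, take any such prime and any cusp in $I$, and adjust $\lambda_w$.

Let $\deg a=0$. We claim that $u_a\varepsilon_i(a)\notin B$ for some $i\in I$. Otherwise all the quotients $\varepsilon_i(a)/\varepsilon_j(a)$ lie in $B\cap\EE$. They are units at the primes in $W'$, so they lie in $\UU\Kur\cap\EE$. This group is trivial by Lemma \ref{datum}$(ii)$ and Lemma \ref{cheb}$(i)$. Proposition \ref{icosa} then gives $a\in\langle n\rangle$, a contradiction. So the claim holds, and Lemma \ref{cheb}$(ii)$ provides a prime $w$ at which $B$ is trivial and $[u_a\varepsilon_i(a)/w]\neq0$.

In both cases $\UU$ is trivial at $w$. Apply Theorem \ref{PT}$(iii)$ to the family $(\langle\xi_v\rangle)_{v\in S}$, whose dual Selmer group is $\UU$. It gives a class $c^{(w)}$ with $\ord_w(c^{(w)})=1$ that lies in $\langle\xi_v\rangle$ for all $v\in S$. We attach $w$ to $i$, with the chosen $\lambda_w$, in such a way that $c^{(w)}$ generates $\langle\xi_w\rangle$.

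It remains to check that $c^{(w)}$ is trivial at each $w'\in W'$. The reciprocity law gives
$$(c^{(w)},c^{(w')})_w+(c^{(w)},c^{(w')})_{w'}=0\ .$$
The first term vanishes since $c^{(w')}\in B$. The second is $\pm[c^{(w)}/w']$, so this symbol is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
We choose a global point and then verify Hypothesis \ref{hypE}.

\emph{Step 1.} Enlarge the datum by the primes in $W$. The ideals $\mm_i$ are still principal; let $m_i$ be generators. Choose $(x_0,y_0)\in\OO_K^2$ close to $(x_v,y_v)$ for all $v\in S\cup W$. Choose $N\in\OO_K$ divisible by a high power of each of these primes and by no other prime. If the approximation is close enough, every point $(x,y)\equiv(x_0,y_0)$ modulo $N$ satisfies Hypothesis \ref{hypE}$(a)$. Moreover $\psi_i(x,y)/\psi_i(x_v,y_v)$ is then the fifth power of a local unit, for all $i$ and all $v\in S\cup W$.

Consider the twelve polynomials
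$$\psi_i(x_0+Nx',\,y_0+Ny')/m_i\in\OO_K[x',y']\ .$$
They take unit values at the primes in $S\cup W$. Any other prime has norm congruent to $1$ modulo $5$ and different from $11$. The projective line over its residue field therefore has more than twelve points, and one of them is not a cusp. So Theorem \ref{kai} applies. It gives points $(x,y)$ with
$$\psi_i(x,y)\,\OO_K=\mm_i\,\pp_i\ ,$$
where the $\pp_i$ are primes outside $S\cup W$.

If two of the $\pp_i$ coincide, then this prime divides $x$ and $y$, so all the $\pp_i$ coincide. The quotients $\psi_i/\psi_j$ are then $(S\cup W)$-units. By the finiteness of solutions to the unit equation this happens for only finitely many values of $x/y$. So we may fix $(x,y)$ with the $\pp_i$ distinct.

Let $(E,e_1,e_2)$ be the corresponding point of $Y(5)(K)$. From now on $\psi_i$ and $\xi$ denote the values at $(x,y)$. The set of primes that divide $5$ or are bad for $E$ is
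$$\widehat S=S\cup W\cup\{\pp_i\mid i\in I\cup J\}\ .$$
It contains $T_0$.

\emph{Step 2.} The inertia group at $\pp_i$ maps into $H$. Since $\ord_{\pp_i}\psi_i=1$, its image modulo $25$ is generated by $1+5N_i$. The matrices $N_i$ span $\mathfrak{sl}_2(\FF)$, which is the Frattini quotient of $H$. So $\Gal(\Kcc/K)$ contains $H$. Its determinant is all of $1+5\ZZ_5$, because $\mu_{25}\not\subset K$. This proves Hypothesis \ref{hypE}$(b)$.

The class $\xi$ is nontrivial at the primes in $S\cup W$ by construction. It is not a unit at $\pp_i$ for $i\in I$. For $i\in J$ apply the reciprocity law to $\zeta$ and $\psi_i$. The primes in $W$ contribute nothing, so Lemma \ref{datum}$(iv)$ gives $[\zeta/\pp_i]\neq0$. By Lemma \ref{shape}, $\xi$ is then a nontrivial unit at $\pp_i$. This proves Hypothesis \ref{hypE}$(c)$.

\emph{Step 3.} Let $\widehat\LL$ and $\widehat\LL'$ be the conditions of Definition \ref{conditions} for $\widehat S$ and $\xi$. Both Selmer groups contain $\xi$. By \eqref{balanced} it suffices to show that every $c\in\Sel(\widehat\LL)$ is a power of $\xi$.

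The class $c$ is a unit at $\pp_i$ for $i\in J$. Put $a_i=\ord_{\pp_i}(c)$ for $i\in I$. Then $c/(u_a\psi^a)$ is a unit outside $S\cup W$, and by \eqref{ua} it lies in $\LL_v$ for all $v\in S$. Dividing by powers of the $c^{(w)}$ we get an element of $\Sel(\LL)=1$. Hence
\begin{equation}\label{expansion}
c=u_a\,\psi^a\prod_{w\in W}\big(c^{(w)}\big)^{b_w}
\end{equation}
for some $b_w\in\FF$.

At a prime $w\in W$, the class $c$ and all the classes $c^{(w')}$ lie in $\langle\xi_w\rangle$. By \eqref{expansion} and \eqref{fw} we get $f_w(a)=0$ for all $w\in W$. So $a\in\langle n\rangle$ by Lemma \ref{seven}$(iii)$. After dividing $c$ by a power of $\xi$ we may assume that $a=0$. For $i\in I$ the class $c$ is now a unit at $\pp_i$ and lies in $\langle\xi_{\pp_i}\rangle$, so it is trivial at $\pp_i$.

Finally, let $a'\in\FF^I$ be arbitrary, and apply the reciprocity law to $c=\prod_w(c^{(w)})^{b_w}$ and $u_{a'}\psi^{a'}$. The symbols at the $\pp_i$ with $i\in I$ vanish because $c$ is trivial there. The symbols at $v\in S$ vanish because $c_v\in\langle\xi_v\rangle$ and $\LL_v\subseteq\xi_v^\perp$. At the remaining primes outside $W$ both classes are units. At $w\in W$ the class $c^{(w)}$ generates $\langle\xi_w\rangle$ and has valuation $1$, so the symbol is $\pm b_wf_w(a')$, with a sign independent of $w$. We conclude that $\sum_wb_wf_w=0$. The forms $f_w$ are linearly independent, so all $b_w$ vanish and $c=1$. This proves Hypothesis \ref{hypE}$(d)$.
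\end{proof}

\section{Examples of arbitrarily large $\Lambda(H)$-rank}\label{examples}

Theorem \ref{main} does not use the cyclotomic theory of $E$. Over suitable abelian fields we can also place our modules in the category $\mathfrak{M}_H(G)$ of \cite{CFKSV}, in which the main conjecture is formulated.

\begin{pro}\label{rank}
Suppose that $K$ is abelian over $\QQ$ and that complex conjugation exchanges $\Sigma$ and $\Sigma'$. If $E$ satisfies Hypothesis \ref{hypE}, then $\X$ is finitely generated over $\Lambda(H)$, of rank at least $2|T|$.
\end{pro}
\begin{proof}
Let $V$ be the group of characters of $\Gal(\overline K/\Kc)$ with values in $\FF$ that are unramified outside $5$, $T$ and the complex conjugate of $T$. Write $V=V^+\oplus V^-$ for the eigenspaces of complex conjugation. By the Ferrero--Washington theorem \cite{FW} and its standard consequences \cite[Ch.\ XI]{NSW}, the group $V^+$ is finite. For the same reason, only finitely many characters in $V$ are locally trivial at all primes above $5$. A character in $V^-$ that is locally trivial above $\Sigma$ is also locally trivial above $\Sigma'$. Hence only finitely many characters in $V$ are locally trivial above $\Sigma$, and likewise for $\Sigma'$.

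There are finitely many primes above $5$ in $\Kc$. So \eqref{halfcone} shows that $\Ht^1(M)$ is finite when $M$ is the Pontryagin dual of $\Omega(G/H)$. This says that $A$ has finite cokernel over the discrete valuation ring $\Omega(G/H)$. In particular $A$ is injective over this ring. By Nakayama's lemma $\Xt$ is finitely generated over $\Lambda(H)$, and by \eqref{resolution} we have $\mathrm{Tor}_1^{\Lambda(H)}(\FF,\Xt)=0$. Thus $\Xt$ is free over $\Lambda(H)$.

The entries of $A$ lie in the maximal ideal, so $\Xt$ needs $r$ generators even over $\Lambda(G)$. Its rank is therefore at least $r\geq2|T|$. The quotient $\Xt/\X$ is pseudonull, hence $\Lambda(H)$-torsion, so $\X$ has the same rank.
\end{proof}

Theorem \ref{exist}, Theorem \ref{crit} and Proposition \ref{rank} together give the following.

\begin{cor}
Let $K=\QQ(\mu_{20})$ and let $R$ be any integer. There are infinitely many $j$-invariants of elliptic curves $E/K$, without complex multiplication and with good ordinary reduction above $5$, whose dual Selmer group over $K(E[5^\infty])$ is finitely generated of rank at least $R$ over $\Lambda(H)$ and is completely faithful modulo pseudonull modules.
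\end{cor}

\end{document}
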